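\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate,1]{label=(\alph*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cW}{\mathcal W}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\cond}{cond}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
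\DeclareMathOperator{\Der}{Der}

\title[Counting abelian extensions in several variables]{Counting abelian extensions of function fields in several variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be the function field of a smooth projective variety of dimension $n\geq2$ over a finite field of characteristic $p$. For every finite abelian $p$-group $G$, we determine the growth rate of the number of $G$-extensions of $K$ whose conductor has degree at most $d$. We prove an asymptotic formula for $d$ in an arithmetic progression, and for all $d$ if the variety is $\PP^n$. We also find the growth rate by discriminant for all abelian groups of $p$-rank at most $(1+1/p)^n$, and show that the same formula fails for large $p$-rank.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth projective geometrically irreducible variety of dimension $n$ over a finite field $\F_q$ of characteristic $p$, with function field $K$ and absolute Galois group $\Gamma_K$. Fix a very ample divisor $H$, and write $\deg D:=D\cdot H^{n-1}$ for any divisor $D$. For a finite abelian group $G$, the continuous homomorphisms $\varphi:\Gamma_K\to G$ classify the \'etale $K$-algebras with Galois group $G$. Each of them has a \emph{conductor} $\cond(\varphi)$ and a \emph{discriminant} $\disc(\varphi)$, which are effective divisors on $X$. We ask how many $\varphi$ have conductor, or discriminant, of degree at most $d$.

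For curves, this question has a long history. It was answered for groups of order prime to $p$ (see \cite{Wri89} for discriminants and \cite{Woo10} for conductors), and later in the presence of wild ramification (see \cite{Lag12,Lag15,He26} for conductors, \cite{Pot24} for discriminants of elementary abelian extensions, and \cite{Gun26} for Artin--Schreier conductors). The proofs use class field theory to write a generating function in terms of Euler products.

For $n\geq2$, the conductor was defined by Matsuda \cite{Mat97}, following Kato \cite{Kat89}. It is known that only finitely many $\varphi$ have ramification bounded by a given divisor (see \cite{EK12,KS16}). However, we know of no result on the growth of their number, even for $G=\Z/p\Z$ and $X=\PP^2$. The method for curves does not carry over. The generating function has radius of convergence zero, the residue fields of prime divisors are infinite and imperfect, and only finitely many of the infinitely many local extensions of a given conductor occur in a given count.

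In this article, we treat all $n\geq2$, which we assume from now on. Put
\[
v(t):=\frac{t^n}{n!\,(H^n)^{n-1}},
\]
so that there are about $q^{v(d)}$ effective divisors of degree at most $d$. Until Section~\ref{sn:disc}, we let
\begin{equation}\label{eq:G}
G=\prod_{j=1}^r\Z/p^{e_j}\Z\quad\text{with}\quad e=e_1\geq\dots\geq e_r\geq1,
\qquad
\alpha:=1+\sum_{j=2}^r(1-p^{-ne_j}).
\end{equation}
We put $f:=e_2$ if $r\geq2$ and $f:=1$ if $r=1$. Let $N(d)$ be the number of $\varphi\in\Hom(\Gamma_K,G)$ with $\deg\cond(\varphi)\leq d$.

\begin{theorem}[see Theorem~\ref{thm:growth}]\label{thm:intro-growth}
For every $X$ and every nontrivial finite abelian $p$-group $G$:
\begin{enumerate}
\item We have $\log_qN(d)=\alpha\,v(d)+O(d^{n-1})$.
\item Almost all of the maps counted by $N(d)$ have conductor $p^sZ+D_0$, where $f\leq s\leq e$, the divisor $Z$ is prime, and $D_0$ has bounded degree.
\end{enumerate}
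\end{theorem}

Substituting $n=1$ in the definition of $\alpha$ gives Lagemann's exponent \cite[Theorem~1.1]{Lag15}. Part (b) is special to higher dimensions, and it leads to true asymptotic formulas.

\begin{theorem}[see Theorems~\ref{thm:general} and \ref{thm:Pn} for the formulas]\label{thm:intro-asymp}
There is an $\eta>0$ such that:
\begin{enumerate}
\item If $d\in p^f\deg(\Pic X)$, then $N(d)$ equals an explicit finite sum over ample line bundles, up to a factor $1+O(q^{-\eta d^{n-1}})$.
\item If $X=\PP^n$ and $H$ is a hyperplane, then for all $d\geq1$,
\[
N(d)=C(d)\,q^{Q(d)}\bigl(1+O(q^{-\eta d^{n-1}})\bigr),
\]
where $C>0$ is an explicit function of period $p^e$ and $Q$ is an explicit quasi-polynomial of degree $n$.
\end{enumerate}
\end{theorem}

For discriminants, we allow any nontrivial finite abelian group $G$. For a prime $\ell$, let $\nu_\ell:=[\F_q(\mu_\ell):\F_q]$, with $\nu_p=1$, and put
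\[
\beta:=\max_{\ell\mid\,|G|}\ \nu_\ell^{1-n}\bigl(|G|(1-1/\ell)\bigr)^{-n}.
\]
For $n=1$, this is the exponent in Wright's theorem \cite{Wri89} and in Malle's conjecture \cite{Mal02}.

\begin{theorem}[see Theorem~\ref{thm:disc}]\label{thm:intro-disc}
Let $N^{\disc}(d)$ be the number of surjections $\Gamma_K\to G$ with discriminant of degree at most $d$, and let $r=\dim_{\F_p}G[p]$.
\begin{enumerate}
\item If $r\leq(1+1/p)^n$, then $\log_qN^{\disc}(d)=\beta\,v(d)+O(d^{n-1})$.
\item If $r>\frac43(2n)^n$, then $\liminf_{d\to\infty}\log_qN^{\disc}(d)/v(d)>\beta$.
\end{enumerate}
\end{theorem}

Part (a) covers all cyclic groups, all groups of order prime to $p$, and any fixed group in large dimension. Two questions remain open. We do not determine the growth constant by discriminant when $r>(1+1/p)^n$. For general $X$ and $d\notin p^f\deg(\Pic X)$, we do not give an asymptotic formula for $N(d)$.

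\subsection*{Notation}
The letters $Y,Z$ denote prime divisors on $X$. We write $\cO(M)_Z\subseteq K$ for the stalk of $\cO(M)$ at the generic point of $Z$. Divisors are rounded coefficient by coefficient, and $\{x\}$ is the fractional part of $x$. We denote the absolute Frobenius by $F$ and put $\wp=F-1$. An effective divisor is \emph{squareful} if none of its multiplicities equals $1$. Implied constants may depend on $X,H,G$ and on any data declared to be fixed. The same goes for $\eta$, a positive constant which may shrink from one occurrence to the next.

\subsection*{Strategy of proof}
For a normal crossings divisor, Kerz and Saito \cite{KS14} describe the characters of bounded conductor by the cohomology of a complex of sheaves of Witt vectors. We have to sum over all divisors, which may be very singular and far from ample. We therefore compare Artin--Schreier classes with exact differentials instead. The comparison uses the fact that Cartier operators contract pole orders, as in Anderson's work \cite{And00}. It gives a bound which is uniform in the divisor.

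This bound and the number of divisors combine into the $n$-th power of an $\ell^n$-norm. Since that norm is strictly convex, a single prime divisor must carry almost the whole conductor. For such conductors, we count characters by Riemann--Roch, and the terms of order $d^{n-1}$ decide which $D_0$ occur.

\section{Linear systems}

The group $\Pic X$ is finitely generated, as the ground field is finite. We fix a norm on $\Pic X\otimes\R$. Let $h$ be the polynomial on this space such that $h(L)$ is the Euler characteristic of each line bundle $L$. Its leading term is $x^n/n!$. Put $x_t:=tH/(H^n)$, and $\xi(x):=x-x_t$ if $\deg x=t$. The estimates in this section are of a standard kind. (See \cite{Wan92} for counts of divisors.)

\begin{lemma}\label{lem:h0}
Let $t\geq1$.
\begin{enumerate}
\item If $\deg L\leq t$, then $h^0(L)\leq v(t)+O(t^{n-1})$.
\item Effective or ample classes of degree at most $t$ have norm $O(t)$. In particular, their number is polynomially bounded in $t$, and there are at most $q^{v(t)+O(t^{n-1})}$ effective divisors of degree at most $t$.
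\end{enumerate}
\end{lemma}
\begin{proof}
(a) Over $\overline{\F}_q$, choose successive smooth hyperplane sections $X=X_n\supset\dots\supset X_1$. We have $h^0(X_k,L)\leq\sum_{j\geq0}h^0(X_{k-1},L(-jH))$ for $k\geq2$. Hence
\[
h^0(L)\leq\sum_{j\geq0}\binom{j+n-2}{n-2}\max\bigl(0,\,t-j(H^n)+1\bigr)=v(t)+O(t^{n-1}).
\]
(b) If $x$ is effective or ample and $A$ is a fixed ample class, then $0\leq x\cdot A\cdot H^{n-2}\ll\deg x$. This pairing is nondegenerate by the Hodge index theorem.
\end{proof}

By the Hodge index theorem, $\xi^2\cdot H^{n-2}$ is negative definite on classes of degree zero. We can therefore fix $\varepsilon>0$ such that every $x$ with $t=\deg x>0$ and $\|\xi(x)\|\leq2\varepsilon t$ is ample and satisfies
\begin{equation}\label{eq:hodge}
x^n/n!\leq v(t)-\eta\,t^{n-2}\|\xi(x)\|^2
\qquad\text{and}\qquad
x^{n-1}\cdot Y\geq\eta\,t^{n-1}\quad\text{for all }Y.
\end{equation}
We call a class, a line bundle or a divisor \emph{central} if $\|\xi(x)\|\leq\varepsilon\deg x$. By Fujita's vanishing theorem \cite{Fuj83}, if $\mathcal F$ is a fixed coherent sheaf, then $\mathcal F\otimes L$ has no higher cohomology for central $L$ of large degree.

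\begin{lemma}\label{lem:noncentral}
If $L$ has large degree and is not central, then $h^0(L)\leq(1-\eta)v(\deg L)$.
\end{lemma}
\begin{proof}
The volume of an ample class $x$ is $x^n$, and $\vol^{1/n}$ is concave on the big cone \cite[Corollary~4.12]{LM09}. Restricting to segments starting at $x_1$ and using \eqref{eq:hodge}, we find $\eta>0$ such that $\vol(x)/n!\leq(1-2\eta)v(\deg x)$ whenever $\|\xi(x)\|\geq\frac\varepsilon2\deg x>0$.

Suppose that line bundles $L_k$ of degrees $t_k\to\infty$ violate the claim for this $\eta$. By Lemma~\ref{lem:h0}(b), we may assume that $L_k/t_k\to x$. Choose a rational class $x'$ with $x'-x$ ample, so close to $x$ that $\vol(x')/n!<(1-\eta)v(1)$. Choose $m_k=t_k+O(1)$ such that the $m_kx'$ are multiples of a fixed line bundle. For large $k$, the class $m_kx'-L_k=t_k(x'-x+o(1))$ is effective, by Fujita's theorem and Riemann--Roch. Thus $h^0(L_k)\leq h^0(m_kx')<(1-\eta)v(t_k)$, a contradiction.
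\end{proof}

\begin{lemma}\label{lem:prime}
Let $1\leq t\leq u$.
\begin{enumerate}
\item At most $q^{v(u)-v(1)tu^{n-1}+O(u^{n-1})}$ effective divisors of degree $u$ have all their components of degree at most $u-t$. The implied constant is independent of $t$.
\item If $t$ is fixed and $L$ is central of large degree $u$, then $|L|$ has $O(q^{h(L)-\eta u^{n-1}})$ other members which are not prime.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The degrees $u_k$ of the components, listed with multiplicity, form one of at most $2^u$ partitions of $u$. We have $\sum u_k^n\leq u(u-t)^{n-1}\leq u^n-tu^{n-1}$. Now apply Lemma~\ref{lem:h0}(b) to each component.

(b) Such a member contains one of the finitely many $Y$ of degree less than $t$. By \eqref{eq:hodge}, we have $h^0(L(-Y))=h(L-Y)\leq h(L)-\eta u^{n-1}$.
\end{proof}

\section{Artin--Schreier classes}

\begin{definition}
For an effective divisor $M$, we let
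\begin{align*}
A(M)&:=\{a\in K: a\in\cO(M)_Z+\wp(K)\text{ for all }Z\}/\wp(K),\\
B(M)&:=\{a\in K: a\in\cO(M)_Z+K^p\text{ for all }Z\}/K^p.
\end{align*}
\end{definition}

The group $A(M)$ consists of characters $\Gamma_K\to\Z/p\Z$, and $a\mapsto da$ identifies $B(M)$ with a space of exact differentials. The advantage of $B(M)$ is that it is linear: it is the space of rational sections of the coherent sheaf $F_*\cO(M)/\cO(\lfloor M/p\rfloor)$ which are regular in codimension one.

\subsection{Comparison with differentials}

\begin{lemma}\label{lem:cartier}
For every dense affine open $U\subseteq X$, there is an effective divisor $T_U$ supported on $X\setminus U$ with the following property. Let $M\geq0$, and let $a\in K$ and $b_Z\in K$ satisfy $a-\wp(b_Z)\in\cO(M)_Z$ for all $Z$. Then there is an element $b\in K$ with
\[
b-b_Z\in\cO(\lceil M/p\rceil+T_U)_Z\qquad\text{for all }Z.
\]
\end{lemma}
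\begin{proof}
As $U$ is smooth and affine, the map $\cO_U\to F_*\cO_U$ splits. A splitting gives an additive map $\psi:K\to K$ with $\psi(1)=1$ and $\psi(x^py)=x\psi(y)$. There is an effective divisor $T_0=\sum\tau_ZZ$ supported on $X\setminus U$ such that $\psi(\cO_{X,Z})\subseteq\cO(T_0)_Z$ for all $Z$. Let $T_U$ be the sum of $2T_0$ and the reduced divisor $X\setminus U$.

If $y$ has pole order at most $m$ at $Z$, then $\psi(y)$ has pole order at most $\lceil m/p\rceil+\tau_Z$. This number is at most $m$ if $m\geq2\tau_Z$, and less than $m$ if $m\geq2\tau_Z+2$.

The open set $V=U\setminus\operatorname{supp}M$ is affine, and by purity of the branch locus, the cover defined by $a$ is \'etale over $V$. Replacing $a$ by $a-\wp(c)$ and each $b_Z$ by $b_Z-c$, we may thus assume that $a\in\cO(V)$. We claim that $b=\psi(a)+\psi^2(a)+\dots+\psi^k(a)$ works for large $k$.

If $Z$ meets $V$, then both $b$ and $b_Z$ are regular at $Z$. Let $Z$ be one of the finitely many other prime divisors. Its multiplicity $\mu$ in $\lceil M/p\rceil+T_U$ is at least $2\tau_Z+1$. Put $a_Z=a-\wp(b_Z)$. Since $\psi(\wp(b_Z))=b_Z-\psi(b_Z)$, we have
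\[
b-b_Z=\psi(a_Z)+\dots+\psi^k(a_Z)-\psi^k(b_Z).
\]
The element $\psi(a_Z)$ has pole order at most $\mu$, and hence so does each $\psi^i(a_Z)$. For large $k$, the last term has pole order at most $2\tau_Z+1$.
\end{proof}

\begin{corollary}\label{cor:AB}
\leavevmode
\begin{enumerate}
\item There is an effective divisor $T$ such that $|A(M)|\leq p\,|B(M+T)|$ for all $M\geq0$.
\item If $H^1(X,\cO(\lceil M/p\rceil))=0$, then $|A(M)|\leq p\,|B(M)|$.
\end{enumerate}
\end{corollary}
\begin{proof}
In (a), take $T=T_U$ for any $U$. In (b), take $T=0$. Then the conclusion of Lemma~\ref{lem:cartier} holds with $T$ in place of $T_U$. Indeed, in case (b), the differences of the elements $b$ given by the members of an affine cover form a \v Cech cocycle for $\cO(\lceil M/p\rceil)$, so these elements can be adjusted to agree.

Put $M'=M+T$ and $M''=\lceil M/p\rceil+T$, so that $\lfloor M'/p\rfloor\leq M''\leq M'$. Every class in $A(M)$ has a representative $a-\wp(b)$ in the group
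\[
S=\{a\in K:a\in\cO(M')_Z+F(\cO(M'')_Z)\text{ for all }Z\}.
\]
The kernel of $S\to B(M')$ consists of the $p$-th powers of the elements of $H^0(\cO(M''))$. Thus $|S|\leq|B(M')|\,q^{h^0(M'')}$. On the other hand, $S\cap\wp(K)$ contains $\wp(H^0(\cO(M'')))$, which has $q^{h^0(M'')}/p$ elements.
\end{proof}

\subsection{Counting differentials}

\begin{lemma}\label{lem:B}
Let $M\geq0$ have degree at most $t$, where $t\geq1$, and put $R=M-p\lfloor M/p\rfloor$. Then
\[
\log_q|B(M)|\leq(p^n-2)\,v\Bigl(\frac{\deg M}p\Bigr)+v\Bigl(\frac{\deg M+\deg R}p\Bigr)+O(t^{n-1}).
\]
The same bound holds for $\log_q|A(M)|$.
\end{lemma}
\begin{proof}
Write $\cO(M)\simeq L^{p}\otimes L_0$, with $L_0$ in a fixed finite set of line bundles. Embed each $F_*L_0$ into $\cO(kH)^{\oplus p^n}$ for some $k$. We obtain an embedding of $F_*\cO(M)\simeq L\otimes F_*L_0$ into $L_1^{\oplus p^n}$, where $\deg L_1=\deg M/p+O(1)$. The subsheaf $\cO(\lfloor M/p\rfloor)$ gives a nonzero vector $w=(w_1,\dots,w_{p^n})$ of sections of $L_1(-\lfloor M/p\rfloor)$. It suffices to bound the dimension of the space of rational sections of $L_1^{\oplus p^n}$, modulo rational multiples of $w$, which have a regular representative at each prime divisor. We may do this over $\overline{\F}_q$.

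After removing their common divisorial zeros, the $w_i$ are sections of $L_1(-E)$ for some $E\geq\lfloor M/p\rfloor$. After a general constant change of basis, $w_1$ and $w_2$ do not both vanish along any prime divisor. The map $x\mapsto x_1w_2-x_2w_1$ sends our space to $H^0(L_1^2(-E))$, and
\[
\deg L_1^2(-E)\leq(\deg M+\deg R)/p+O(1).
\]
An element of the kernel has a representative $x=(0,0,x_3,\dots,x_{p^n})$. If $x-\lambda w$ is regular at a prime divisor, then so is $\lambda$, because $w_1$ or $w_2$ is a unit there. Thus $x_i\in H^0(L_1)$ for all $i$. The bound for $B(M)$ now follows from Lemma~\ref{lem:h0}(a).

Replacing $M$ by $M+T$ changes $\deg M$ and $\deg R$ by $O(1)$. So Corollary~\ref{cor:AB}(a) gives the bound for $A(M)$.
\end{proof}

\begin{lemma}\label{lem:A-central}
Fix $M_0\geq0$. Let $M=pE+M_0$, with $E$ effective and central of large degree $t$. Then
\[
|A(M)|\leq p\,q^{h(M)-h(\lfloor M/p\rfloor)+O(t^{n-2})}.
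\]
If the support of $M_0$ is smooth (or empty), then the error term can be omitted.
\end{lemma}
\begin{proof}
Put $\mathcal B=F_*\cO(M_0)/\cO(\lfloor M_0/p\rfloor)$. In local coordinates, the monomials with exponents less than $p$ form a basis of $F_*\cO$. This shows that $\mathcal B$ is locally free outside the singular locus of $\operatorname{supp}M_0$, which has dimension at most $n-2$. The map $\mathcal B\to\mathcal B^{\vee\vee}$ is an isomorphism outside that locus, and $B(M)=H^0(\mathcal B^{\vee\vee}(E))$. By Fujita's theorem, the dimension of this space is the Euler characteristic of $\mathcal B^{\vee\vee}(E)$. The Euler characteristic of $\mathcal B(E)$ is $h(M)-h(\lfloor M/p\rfloor)$, and the two differ by $O(t^{n-2})$. Finally, Corollary~\ref{cor:AB}(b) applies, again by Fujita's theorem.
\end{proof}

\section{Witt vectors}

We recall the definition of the conductor, normalized as in \cite[Section~2.1]{KS16}. For integers $c,i\geq0$, put
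\[
m_i(c):=\begin{cases}c/p^i&\text{if }p^{i+1}\mid c,\\ \lfloor(c-1)/p^i\rfloor&\text{otherwise.}\end{cases}
\]
The Witt vectors $(a_{k-1},\dots,a_0)\in W_k(K)$ with $\ord_Z(a_i)\geq-m_i(c)$ for all $i$ form a group, which for $c\geq1$ is the $c$-th step of Matsuda's filtration. A character in
\[
\Hom(\Gamma_K,\Z/p^k\Z)=W_k(K)/\wp W_k(K)
\]
has conductor at most $c$ at $Z$ if it has a representative in this group. By approximation, it makes no difference to allow representatives over the completion at $Z$.

The conductor does not change under the inclusion $\Z/p^k\Z\subseteq\Z/p^{k+1}\Z$. Indeed, if a vector $(a_k,\dots,a_0)$ in the above group has $a_k=\wp(b)$, then subtracting $\wp(b,0,\dots,0)$ gives a vector in the same group with first coordinate zero.

The divisor $\cond(\varphi)$ is the maximum of the conductors of the components of $\varphi$. It is squareful, as $m_i(1)=m_i(0)=0$.

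\begin{definition}
For $D=\sum c_ZZ\geq0$, let $M_i=M_i(D):=\sum m_i(c_Z)Z$. Let $\cX_k(D)$ be the group of characters $\Gamma_K\to\Z/p^k\Z$ of conductor at most $D$, and let
\[
\Hom_D:=\{\varphi\in\Hom(\Gamma_K,G):\cond(\varphi)\leq D\}=\prod_{j=1}^r\cX_{e_j}(D).
\]
\end{definition}

\begin{lemma}\label{lem:layers}
For all $i\geq0$, we have
\[
p\,q^{h^0(M_i)-h^0(\lfloor M_i/p\rfloor)}\leq[\cX_{i+1}(D):\cX_i(D)]\leq|A(M_i)|.
\]
\end{lemma}
\begin{proof}
Projection to the first coordinate gives a map $\cX_{i+1}(D)\to A(M_i)$ with kernel $\cX_i(D)$. The class of any $a\in H^0(\cO(M_i))$ is the image of $(a,0,\dots,0)$. We have $\wp(b)\in H^0(\cO(M_i))$ if and only if $b\in H^0(\cO(\lfloor M_i/p\rfloor))$, so the number of these classes is the stated lower bound.
\end{proof}

\begin{lemma}\label{lem:exact}
Fix $s,k\geq1$ and $D_0\geq0$. Let $D=p^sZ+D_0$, with $Z$ central of large degree $t$.
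\begin{enumerate}
\item If $k\leq s$, then
\[
|\cX_k(D)|=p^k\,q^{\sum_{i<k}(h(M_i)-h(\lfloor M_i/p\rfloor))+O(t^{n-2})}.
\]
There is no error term if $D_0$ has smooth support.
\item If $k\geq s$, then $[\cX_k(D):\cX_s(D)]=O(1)$. If all multiplicities of $D_0$ are less than $p^s$, then this index is $|H^1(X,\Z/p^{k-s}\Z)|$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $M_i=p^{s-i}Z+M_i(D_0)$ for $i<s$, and $M_i=M_i(D_0)$ for $i\geq s$. So (a) and the first claim in (b) follow from Lemmas~\ref{lem:B}, \ref{lem:A-central} and \ref{lem:layers}.

Under the last hypothesis, $M_i=0$ for $i\geq s$. By purity, projection to the first $k-s$ coordinates maps $\cX_k(D)$ to the \'etale cohomology group $H^1(X,\Z/p^{k-s}\Z)$. The kernel is $\cX_s(D)$, and it remains to prove surjectivity.

Let $\cW_k$ be the Zariski sheaf of Witt vectors with $a_i\in\cO(M_i)$. Its preimage $\cW'_k$ under $F$ is given by $a_i\in\cO(\lfloor M_i/p\rfloor)$. We have an exact sequence of complexes in degrees $0,1$, with differential $\wp$:
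\[
0\to[\cW'_s\to\cW_s]\to[\cW'_k\to\cW_k]\to[W_{k-s}\cO\to W_{k-s}\cO]\to0.
\]
The first hypercohomology group of the right complex is $H^1(X,\Z/p^{k-s}\Z)$. The sheaves on the left are successive extensions of line bundles without higher cohomology, so the second hypercohomology group of the left complex vanishes. Thus every class lifts to the middle complex. The restriction of a lift to the generic point of $X$ lies in $\cX_k(D)$.
\end{proof}

\section{The dominant conductors}

For $m\geq0$, let $\overline m$ be the remainder of $m$ modulo $p$. In view of Lemma~\ref{lem:B}, we put
\[
b(m):=(p^n-2)\Bigl(\frac mp\Bigr)^n+\Bigl(\frac{m+\overline m}p\Bigr)^n,
\qquad
\Phi(c):=1+\sum_{j=1}^r\sum_{i<e_j}b(m_i(c)).
\]
The summand $1$ will account for the choice of a divisor of multiplicity $c$. Let $\cP:=\{p^f,p^{f+1},\dots,p^e\}$.

\begin{lemma}\label{lem:Phi}
We have $\Phi(c)=\alpha c^n$ for $c\in\cP$, and $\Phi(c)\leq(\alpha-\eta)c^n$ for all other $c\geq2$.
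\end{lemma}
\begin{proof}
Let $x=m/p$ and $y=\overline m/p$. By convexity,
\begin{align*}
b(m)+(\lfloor m/p\rfloor+1)^n&=(p^n-2)x^n+(x+y)^n+(x+1-y)^n\\
&\leq m^n+(x+1)^n-x^n\leq(m+1)^n.
\end{align*}
The last inequality is strict if $m>0$.

Put $c_i=\lceil c/p^i\rceil$. If $i<\ord_p(c)$, then $b(m_i(c))=c_i^n-c_{i+1}^n$. Otherwise, $m_i(c)=c_i-1$ and $\lfloor m_i(c)/p\rfloor=c_{i+1}-1$. In that case $b(m_i(c))\leq c_i^n-c_{i+1}^n$, with equality exactly when $c_i=1$. Summing, we get
\[
\Phi(c)\leq(c^n+1-c_e^n)+\sum_{j\geq2}(c^n-c_{e_j}^n)\leq\alpha c^n.
\]
Equality holds throughout if and only if $c$ divides $p^e$ and is divisible by $p^{e_j}$ for all $j\geq2$. For $c\geq2$, this means $c\in\cP$. The gap is uniform because the same estimate gives $\Phi(c)\leq1+(\alpha-p^{-ne})c^n$.
\end{proof}

For an effective divisor $D$ of degree at most $d$, we define its \emph{defect} as $d-\max(c_Z\deg Z)$, where the maximum is over the components whose multiplicity $c_Z$ lies in $\cP$. If there are none, the defect is $d$.

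\begin{lemma}\label{lem:defect}
Uniformly for $t\geq0$, the sum of $|\Hom_D|$ over all squareful $D$ of degree at most $d$ and defect at least $t$ is at most
\[
q^{\alpha v(d)-\eta td^{n-1}+O(d^{n-1})}.
\]
\end{lemma}
\begin{proof}
There are $q^{O(d)}$ possibilities for the multiset of pairs $(c_Z,\deg Z)$, where $Z$ runs over the components of $D$. We may therefore fix it. By Lemma~\ref{lem:h0}(b), this leaves at most $q^{\sum_Zv(\deg Z)+O(d^{n-1})}$ divisors. Let $u_c$ be the sum of the degrees of the components of multiplicity $c$.

For $c\geq2$, define a vector $y_c$ as follows. For each pair $(j,i)$ with $i<e_j$, it has $p^n-2$ coordinates equal to $m_i(c)/p$ and one equal to $(m_i(c)+\overline{m_i(c)})/p$. It has one further coordinate for each $c'\geq2$, equal to $1$ if $c'=c$ and to $0$ otherwise. In the $\ell^n$-norm, $\|y_c\|_n^n=\Phi(c)$. Lemmas~\ref{lem:B} and \ref{lem:layers} give
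\begin{equation}\label{eq:norm}
\log_q|\Hom_D|+\sum_cv(u_c)\leq v(1)\Bigl\|\sum_cu_cy_c\Bigr\|_n^n+O(d^{n-1}).
\end{equation}
Put $z_c=y_c/(\alpha^{1/n}c)$ and $\theta_c=cu_c/d$, so that $\sum\theta_c\leq1$. The main term on the right is $\alpha v(d)\|\sum\theta_cz_c\|_n^n$.

By Lemma~\ref{lem:Phi}, we have $\|z_c\|_n\leq1-\eta$ for $c\notin\cP$, and the $z_c$ with $c\in\cP$ are distinct unit vectors. Choose $c^*\in\cP$ with $\theta=\theta_{c^*}$ maximal. Since $n\geq2$, the norm is strictly convex, so $\|z_c+z_{c^*}/e\|_n\leq1+1/e-\eta$ for the other $c\in\cP$. There are fewer than $e$ of these, so we can group each $\theta_cz_c$ with a portion $\theta_cz_{c^*}/e$ of $\theta z_{c^*}$. The triangle inequality now gives
\[
\Bigl\|\sum_c\theta_cz_c\Bigr\|_n\leq1-\eta(1-\theta).
\]
This proves the claim if $\theta\leq1/2$.

Otherwise, $u=u_{c^*}\gg d$. Let $u'$ be the largest degree of a component of multiplicity $c^*$. Then
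\[
\sum_cu_c^n-\sum_Z(\deg Z)^n\geq u^n-u(u')^{n-1}\geq u^{n-1}(u-u').
\]
The total saving in the exponent is thus $\gg d^{n-1}\bigl((d-c^*u)+(u-u')\bigr)\gg d^{n-1}(d-c^*u')\geq td^{n-1}$.
\end{proof}

\begin{theorem}[cf.\ Theorem~\ref{thm:intro-growth}]\label{thm:growth}
We have $\log_qN(d)=\alpha v(d)+O(d^{n-1})$. There is a constant $t$ such that all but a proportion $O(q^{-\eta d^{n-1}})$ of the maps counted by $N(d)$ have conductor $p^sZ+D_0$ with $f\leq s\leq e$ and $\deg D_0<t$.
\end{theorem}
\begin{proof}
The upper bound is Lemma~\ref{lem:defect} with $t=0$.

For the lower bound, let $k=\lfloor d/(p^f(H^n))\rfloor$. By Poonen's Bertini theorem \cite[Theorem~1.1]{Poo04}, the smooth members of $|kH|$ make up a proportion bounded away from zero for large $k$. They are prime as $n\geq2$. This gives $q^{p^{-nf}v(d)+O(d^{n-1})}$ prime divisors $Z$. For each of them, Lemma~\ref{lem:exact} shows that
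\[
\log_q|\Hom_{p^fZ}|=(\alpha-p^{-nf})v(d)+O(d^{n-1}).
\]
Two of these groups share only the finitely many unramified maps. This proves the first claim. The second follows from it and from Lemma~\ref{lem:defect} with $t$ a large constant.
\end{proof}

\begin{remark}\label{rmk:surj}
The first claim also holds for surjections, and hence for field extensions. To see this, choose distinct $Y_1,\dots,Y_r$ and functions $a_j$ which have a simple pole along $Y_j$ and are regular along the other $Y_i$. The Witt vectors $(a_j,0,\dots,0)$ define a map $\varphi_0$ whose inertia groups generate $G$. For the maps $\varphi$ in the lower bound, and large $d$, the sum $\varphi+\varphi_0$ is surjective and has conductor of degree at most $d+O(1)$.
\end{remark}

\section{Asymptotic formulas}

\subsection{The second-order terms}

Consider a triple $(s,D_0,k)$ with $f\leq s\leq e$, a squareful divisor $D_0=\sum c_YY$ (possibly zero), and an integer $k\geq0$. We put
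\[
S(s,D_0,k):=\sum_{Z:\ \deg(p^sZ+D_0)=d-k}|\Hom_{p^sZ+D_0}|.
\]
The main terms below all have size $q^{\alpha v(d)+O(d^{n-1})}$. We call a quantity \emph{negligible} if it is $O(q^{-\eta d^{n-1}})$ times the main term in question. By Lemma~\ref{lem:defect}, there is a finite set of triples, independent of $d$, such that
\begin{equation}\label{eq:reduction}
N(d)\leq\sum_{(s,D_0,k)}S(s,D_0,k)+(\text{negligible}).
\end{equation}

To compare the summands, we define the polynomial
\[
P(x):=h(x)+\sum_{j\geq2}\bigl(h(x)-h(x/p^{e_j})\bigr),
\]
whose leading term is $\alpha x^n/n!$. For $c\geq0$ and $m\geq1$, put $\delta_m(c):=0$ if $p^m\mid c$, and otherwise
\[
\delta_m(c):=p^{-(n-1)\ord_p(c)}-\{c/p^m\}\,p^{-(n-1)m}>0.
\]
Finally, let $\lambda_s(c):=cp^{-sn}+\delta_s(c)+\sum_{j\geq2}\delta_{e_j}(c)$. Note that $\lambda_s(1)=\alpha$.

\begin{lemma}\label{lem:second}
For a fixed triple and large $d$, we have $S(s,D_0,k)\leq q^{(\alpha-\eta)v(d)}+\sum_Lq^{E(L)}$. Here $L$ runs over the central line bundles for which $x=p^sL+D_0$ has degree $d-k$, and
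\[
E(L)=P(x_d)-k\alpha v'(d)-\frac1{(n-1)!}\sum_Y\lambda_s(c_Y)\,(x^{n-1}\cdot Y)+O(d^{n-2}).
\]
\end{lemma}
\begin{proof}
Let $D=p^sZ+D_0$. By \eqref{eq:norm}, we have $\log_q|\Hom_D|\leq(\alpha-p^{-sn})v(d)+O(d^{n-1})$. By Lemmas~\ref{lem:h0}(b) and \ref{lem:noncentral}, the $Z$ which are not central therefore contribute at most $q^{(\alpha-\eta)v(d)}$.

Now let $Z\in|L|$ with $L$ central. We use Lemma~\ref{lem:exact} and the Taylor expansion
\[
h\Bigl(\frac x{p^i}-\sum_Ya_YY\Bigr)=h\Bigl(\frac x{p^i}\Bigr)-\frac{p^{-(n-1)i}}{(n-1)!}\sum_Ya_Y\,(x^{n-1}\cdot Y)+O(d^{n-2}),
\]
valid for fixed $a_Y$. Consider a component $Y$ of $D_0$, with multiplicity $c$ and $\sigma=\ord_p(c)$. Its coefficient in $D/p^i-M_i$ is $0$ for $i<\sigma$, is $1$ for $i=\sigma$, and is $\{c/p^i\}$ for $i>\sigma$. Its coefficient in $D/p^{i+1}-\lfloor M_i/p\rfloor$ is $\{c/p^{i+1}\}$. For $m\leq s$, the sum over $i<m$ thus telescopes to
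\[
\log_q|\cX_m(D)|=h(x)-h(x/p^m)-\frac1{(n-1)!}\sum_Y\delta_m(c_Y)\,(x^{n-1}\cdot Y)+O(d^{n-2}).
\]
We apply this with $m=s,e_2,\dots,e_r$. There are at most $q^{h(L)}$ choices for $Z$, and we expand $h(L)=h(x/p^s-D_0/p^s)$ in the same way. This proves the claim with $P(x)$ in place of $P(x_d)-k\alpha v'(d)$. Finally, \eqref{eq:hodge} gives
\[
P(x)-P(x_{d-k})\leq d^{n-2}\bigl(-\eta\|\xi(x)\|^2+O(\|\xi(x)\|)\bigr)\leq O(d^{n-2}),
\]
and $P(x_{d-k})=P(x_d)-k\alpha v'(d)+O(d^{n-2})$.
\end{proof}

\subsection{General varieties}

\begin{theorem}[cf.\ Theorem~\ref{thm:intro-asymp}(a)]\label{thm:general}
For large $d\in p^f\deg(\Pic X)$, we have
\[
N(d)=\bigl(1+O(q^{-\eta d^{n-1}})\bigr)\,\frac{|G|}{q-1}\sum_{s=f}^e\frac{|H^1(X,\Z/p^{e-s}\Z)|}{p^{e-s}}\sum_{\substack{L\in\Pic X\textnormal{ ample}:\\ p^s\deg L=d}}q^{P(p^sL)}.
\]
\end{theorem}
\begin{proof}
Adding a multiple of $H$ to one of finitely many line bundles, we find an $L$ of degree $d/p^f$ with $\xi(L)$ bounded. So the main term is at least $q^{P(x_d)-O(d^{n-2})}$. By Lemma~\ref{lem:second} and \eqref{eq:hodge}, every triple with $D_0\neq0$ or $k\neq0$ is negligible. So is the contribution of the $Z$ which are not central. The ample $L$ which are not central contribute negligibly to the main term, since Lemma~\ref{lem:noncentral}, applied to their powers, gives $L^n/n!\leq(1-\eta)v(\deg L)$.

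For central $L$ and $Z\in|L|$, Lemma~\ref{lem:exact} gives
\[
|\Hom_{p^sZ}|=|G|\,p^{s-e}\,|H^1(X,\Z/p^{e-s}\Z)|\;q^{P(p^sL)-h(L)}.
\]
By \eqref{eq:hodge}, the right side is at most $q^{(\alpha-p^{-sn})v(d)+O(d^{n-1})}$. Lemma~\ref{lem:prime}, with $t$ a large constant, shows that we make a negligible error by summing it over all $(q^{h(L)}-1)/(q-1)$ members of $|L|$ instead of the prime ones. Thus $\sum_sS(s,0,0)$ equals the main term up to a negligible error.

Together with \eqref{eq:reduction}, this proves the upper bound. A map which occurs more than once in $\sum_sS(s,0,0)$ is unramified. There are $O(1)$ such maps, and each occurs at most $q^{v(d/p)+O(d^{n-1})}$ times. This is negligible, and the lower bound follows.
\end{proof}

\subsection{Projective space}

For the remaining values of $d$, one has to find the cheapest divisor $D_0$. On $\PP^n$, this comes down to the following inequality.

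\begin{lemma}\label{lem:subadditive}
Let $0\leq c<p^s$. Among all finite multisets of positive integers $c_1,c_2,\dots$ with $\sum c_i\equiv c\pmod{p^s}$, the sum $\sum\lambda_s(c_i)$ is minimal only for the multiset consisting of $c$ alone (the empty multiset if $c=0$).
\end{lemma}
\begin{proof}
The function $\delta_m$ has period $p^m$. If $\sigma=\ord_p(a)\leq\sigma'=\ord_p(a')<m$, then
\[
\delta_m(a)+\delta_m(a')\geq p^{-(n-1)\sigma}-\Bigl\{\frac{a+a'}{p^m}\Bigr\}p^{-(n-1)m}+\bigl(p^{-(n-1)\sigma'}-p^{-(n-1)m}\bigr)>\delta_m(a+a').
\]
So $\delta_m$ is subadditive, and $\sum\lambda_s(c_i)\geq\lambda_s(\sum c_i)=\lambda_s(c)+(\sum c_i-c)p^{-sn}$. At a minimum, we therefore have $\sum c_i=c$. Then no $c_i$ is divisible by $p^s$, and the strict inequality for $\delta_s$ shows that there is at most one $c_i$.
\end{proof}

\begin{theorem}[cf.\ Theorem~\ref{thm:intro-asymp}(b)]\label{thm:Pn}
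Let $X=\PP^n$ and let $H$ be a hyperplane, so that $h(m)=\binom{m+n}n$. Let $\sigma=\ord_p(d)$, and let $\kappa$ be the number of entries of $(f,e_2,\dots,e_r)$ which exceed $\sigma$. Put
\[
Q(d):=h(d)+\sum_{j\geq2}\bigl(h(d)-h(\lfloor d/p^{e_j}\rfloor)\bigr)-\kappa\binom{d/p^\sigma+n-1}{n-1}
\]
and
\[
C(d):=\frac{|G|}{q-1}\cdot
\begin{cases}\min(\sigma,e)-f+1&\text{if }\sigma\geq f,\\ w_f+\dots+w_e&\text{if }\sigma<f,\end{cases}
\]
where $w_s=1$ if $d\equiv1\pmod{p^s}$, and $w_s=(q^{n+1}-1)/(q-1)$ otherwise. Then
\[
N(d)=C(d)\,q^{Q(d)}\bigl(1+O(q^{-\eta d^{n-1}})\bigr).
\]
\end{theorem}
\begin{proof}
We have $H^1(X,\Z/p^m\Z)=\Z/p^m\Z$, so the case $\sigma\geq f$ is Theorem~\ref{thm:general}. Assume that $\sigma<f$.

To a triple $(s,D_0,k)$, attach the multiset which has $\deg Y$ copies of $c_Y$ for each component $Y$ of $D_0$, and $k$ copies of $1$. If $S(s,D_0,k)\neq0$, the sum of this multiset is congruent to $d$ modulo $p^s$. Let $\Lambda$ be the sum of $\lambda_s$ over the multiset. Since $\lambda_s(1)=\alpha$, Lemma~\ref{lem:second} gives
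\[
\log_qS(s,D_0,k)\leq P(d)-\Lambda\frac{d^{n-1}}{(n-1)!}+O(d^{n-2}).
\]
Let $c$ be the remainder of $d$ modulo $p^s$. By Lemma~\ref{lem:subadditive},
\[
\Lambda\geq\lambda_s(c)=p^{-(n-1)\sigma}+\sum_{j\geq2}\delta_{e_j}(d)=:\Lambda_0,
\]
which does not depend on $s$. Expanding the definition of $Q$ gives $Q(d)=P(d)-\Lambda_0d^{n-1}/(n-1)!+O(d^{n-2})$. Hence all triples with $\Lambda>\Lambda_0$ are negligible. For each $s$, there remain $w_s$ triples: the triple $(s,0,1)$ if $c=1$, and the triples $(s,cY,0)$ with $Y$ a hyperplane if $c\geq2$.

For each of these, $\deg M_i=m_i(d)$ for $i<s$. Lemma~\ref{lem:exact} shows that for $m\leq s$,
\[
\log_q\frac{|\cX_m(D)|}{p^m}=h(d)-h(\lfloor d/p^m\rfloor)-
\begin{cases}h(d/p^\sigma)-h(d/p^\sigma-1)&\text{if }m>\sigma,\\0&\text{otherwise,}\end{cases}
\]
and that $[\cX_e(D):\cX_s(D)]=p^{e-s}$. Thus $|\Hom_D|=|G|\,q^{Q(d)-h(\lfloor d/p^s\rfloor)}$. By Lemma~\ref{lem:prime}, the number of $Z$ is $q^{h(\lfloor d/p^s\rfloor)}/(q-1)$, up to a factor $1+O(q^{-\eta d^{n-1}})$. So the remaining triples contribute $C(d)q^{Q(d)}$, up to a negligible error.

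Finally, suppose that a map occurs for two of the divisors $p^sZ+D_0$ in these sums. If they involve different $Z$, then its conductor has bounded degree, and such maps contribute negligibly as in Theorem~\ref{thm:general}. If they involve the same $Z$, then they have the same $s$ and different hyperplanes, so the conductor is at most $p^sZ$. Such maps contribute $O(S(s,0,c))$ with $c\geq2$, which is negligible.
\end{proof}

\begin{example}
Let $G=\Z/p\Z$ and $X=\PP^n$. Then
\[
N(d)\sim\frac p{q-1}\cdot
\begin{cases}
q^{\binom{d+n}n}&\text{if }d\equiv0\pmod p,\\
q^{\binom{d+n-1}n}&\text{if }d\equiv1\pmod p,\\
\frac{q^{n+1}-1}{q-1}\,q^{\binom{d+n-1}n}&\text{otherwise.}
\end{cases}
\]
In the first case, almost every extension has an equation $y^p-y=g/z^p$, with a form $g$ of degree $d$ and an irreducible form $z$ of degree $d/p$.
\end{example}

\section{Discriminants}\label{sn:disc}

We now let $G$ be any nontrivial finite abelian group, with dual $\widehat G$ and $p$-rank $r$. The divisor $\disc(\varphi)$ is the discriminant of the normalization of $X$ in the \'etale algebra of degree $|G|$ defined by $\varphi$. In place of the conductor-discriminant formula, we use two inequalities.

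\begin{lemma}\label{lem:disc}
Let $\varphi\in\Hom(\Gamma_K,G)$.
\begin{enumerate}
\item We have $\disc(\varphi)\geq\sum_{\chi\in\widehat G}\cond(\chi\circ\varphi)$. (A tamely ramified character has conductor exponent $1$.)
\item If $\varphi$ takes values in $G[p]$ and $\cond(\varphi)\leq pZ$, then $\disc(\varphi)\leq np\,|G|\,Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Take a smooth curve over $\overline{\F}_q$ which meets $Z$ transversally, at a general point and in a general direction. Then the classical Artin conductor of the restriction of each $\chi\circ\varphi$ at this point equals the conductor of $\chi\circ\varphi$ at $Z$. This is proved in \cite[Section~3]{Sai17} for the Abbes--Saito conductor, which agrees with Matsuda's by \cite[Theorem~0.1]{Yat17}. The normalization of $X$ restricts to an order over the local ring of the curve, whose discriminant exponent is the multiplicity of $Z$ in $\disc(\varphi)$. The discriminant exponent of the maximal order is no larger, and it is the sum of the conductors.

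(b) Let $R=\cO_{X,Z}$, with uniformizer $\pi$ and \'etale coordinates $t_1,\dots,t_n$. The field $K'$ cut out by $\varphi$ is generated by roots of equations $\wp(y_j)=g_j$, where the $g_j\in\pi^{-p}R$ are independent modulo $\wp(K)$. Let $R'$ be the integral closure of $R$ in $K'$.

Fix $i$. Taylor expansion along $t_i\mapsto t_i+\pi^pu$ gives a homomorphism $\tau:R\to R[[u]]$ which is the identity modulo $\pi^pu$. It extends to $K\to R[[u]][1/\pi]$, and $\tau(\pi^{-p})\in\pi^{-p}(1+\pi^{p(p-1)}uR[[u]])$. Hence $\tau(g_j)-g_j$ lies in $uR[[u]]$, so it equals $\wp(z_j)$ for some $z_j\in uR[[u]]$. We extend $\tau$ to $K'\to R'[[u]][1/\pi]$ by $y_j\mapsto y_j+z_j$. As $R'[[u]]$ is integrally closed, $\tau(R')\subseteq R'[[u]]$. Taking the coefficient of $u$, we see that the derivation $\pi^p\,\partial/\partial t_i$ preserves $R'$.

Thus $\pi^p$ kills the cokernel of $\Der(R',R')\to\Der(R,R')$. This is a map between free $R'$-modules of rank $n$, and its determinant generates the different. So the different divides $\pi^{np}$.
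\end{proof}

\begin{theorem}[cf.\ Theorem~\ref{thm:intro-disc}]\label{thm:disc}
We have
\[
\beta_-v(d)+O(d^{n-1})\leq\log_qN^{\disc}(d)\leq\beta_+v(d)+O(d^{n-1})
\]
for large $d$, where
\[
\beta_-:=\max\Bigl(\beta,\ \frac{r(1-p^{-n})}{(n|G|)^n}\Bigr),
\qquad
\beta_+:=\max\Bigl(\beta,\ \max_{1\leq k\leq r}\frac k{(|G|(1-p^{-k}))^n}\Bigr).
\]
If $r\leq(1+1/p)^n$, then $\beta_+=\beta$. If $r>\frac43(2n)^n$, then $\beta_->\beta$.
\end{theorem}
\begin{proof}
For $k\geq2$, we have $1-p^{-k}\geq(1+1/p)(1-1/p)$. Also, $\beta\leq(2/|G|)^n$ and $1-p^{-n}\geq\frac34$. This proves the last two claims.

\medskip\noindent\textbf{The upper bound.}\quad
Write $G=G_p\times G'$ with $G_p$ a $p$-group and $p\nmid|G'|$, and accordingly $\varphi=(\varphi_p,\varphi')$. Put $V_0=p\widehat G_p$. For $i=1,\dots,r$, choose $\chi_i\in\widehat G_p\setminus V_{i-1}$ with $c_i:=\deg\cond(\chi_i\circ\varphi_p)$ minimal, and let $V_i=V_{i-1}+\langle\chi_i\rangle$. Then $c_1\leq\dots\leq c_r$, and the $\chi_i$ generate $\widehat G_p$. By Theorem~\ref{thm:growth} for cyclic groups, there are at most $q^{\sum v(c_i)+O(d^{n-1})}$ maps $\varphi_p$ with given $c_1,\dots,c_r\leq d$.

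To each $Z$ at which $\varphi'$ is ramified and $\varphi_p$ is not, assign a prime $\ell$ dividing the order of the inertia group. Then $Z$ has multiplicity at least $|G|(1-1/\ell)$ in the discriminant. Since the extension is abelian, the residue field of $Z$ contains $\mu_\ell$. Let $u_\ell$ be the degree of the sum of the $Z$ assigned to $\ell$. This sum is the norm of an effective divisor of degree $u_\ell/\nu_\ell$ over $\F_q(\mu_\ell)$. By Lemma~\ref{lem:h0}(b) over that field, there are at most $q^{\nu_\ell^{1-n}v(u_\ell)+O(d^{n-1})}$ choices for it. Once the branch locus is known, there are $q^{O(d)}$ choices for $\varphi'$, because its restrictions to the inertia groups determine it up to the finite group $H^1(X,G')$.

By Lemma~\ref{lem:disc}(a), and since $|V_i\setminus V_{i-1}|=|G_p|(1-1/p)p^{i-r}$, we have
\[
\sum_{i=1}^r(1-1/p)p^{i-r}c_i+\sum_\ell(1-1/\ell)u_\ell\leq d/|G|.
\]
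Together with $0\leq c_1\leq\dots\leq c_r$ and $u_\ell\geq0$, this inequality defines a simplex with polynomially many lattice points. The convex function $\sum v(c_i)+\sum\nu_\ell^{1-n}v(u_\ell)$ attains its maximum at a vertex. At a nonzero vertex, either a single $u_\ell$ is nonzero, or the last $k$ of the $c_i$ equal $d/(|G|(1-p^{-k}))$ and all other coordinates vanish. So the maximum is $\beta_+v(d)$.

\medskip\noindent\textbf{The lower bound.}\quad
We first construct maps which need not be surjective. Each will be ramified along at most one prime divisor $Z$, of large degree.

Let $m>1$ be prime to $p$, and let $\nu=[\F_q(\mu_m):\F_q]$. Over $\F_q(\mu_m)$, choose a smooth $Z'\in|kmH|$ whose $\nu$ conjugates are distinct. By \cite{Poo04}, there are $q^{\nu v(\deg Z')+O(k^{n-1})}$ choices for large $k$. The Kummer character of order $m$ of a function with divisor $Z'-kmH$ is ramified only along $Z'$. Its corestriction to $K$ is totally ramified along the norm $Z$ of $Z'$, and unramified elsewhere. Take $m=\ell\neq p$ and embed $\Z/\ell\Z$ in $G$. The discriminant is then $|G|(1-1/\ell)Z$, with $\deg Z=\nu_\ell\deg Z'$. This gives the term of $\beta$ belonging to $\ell$.

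For $\ell=p$, we use the maps to $\Z/p\Z\subseteq G$ of conductor at most $pZ$ from the proof of Theorem~\ref{thm:growth}. They have local equations $y^p-\pi^{p-1}y=g$, so their discriminant is at most $|G|(1-1/p)\cdot pZ$. This gives the term of $\beta$ belonging to $p$.

Next, choose a single smooth $Z\in|kH|$ with $\deg Z=d/(np|G|)-O(1)$. By Lemma~\ref{lem:exact}, there are $q^{r(1-p^{-n})v(p\deg Z)+O(d^{n-1})}$ maps to $G[p]$ of conductor at most $pZ$. By Lemma~\ref{lem:disc}(b), their discriminants have degree at most $d$. This gives the second term of $\beta_-$.

Finally, the characters of order $m$ above and the construction in Remark~\ref{rmk:surj} provide a fixed map $\varphi_0$ whose inertia groups generate $G$. For large $d$, each of our maps $\varphi$ is unramified wherever $\varphi_0$ is ramified. So $\varphi+\varphi_0$ is surjective and has discriminant $\disc(\varphi)+\disc(\varphi_0)$. Replacing $d$ by $d-\deg\disc(\varphi_0)$ changes $v(d)$ only by $O(d^{n-1})$.
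\end{proof}

\end{document}
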